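\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\colim}{colim}

\title{Eventual presheaf type is a theorem of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

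\begin{document}
\maketitle

\begin{abstract}
We answer two questions of Esp\'indola and Kanalas on $\lambda$-toposes and find the exact range of their main theorem. 1) The classifying $\lambda$-topos of a $\kappa$-site $(\cC,E)$ is a presheaf topos whenever $\kappa\vartriangleleft\lambda$, $|E|<\lambda$ and the Hom-sets of $\cC$ have size $<\lambda$. The assumption $\lambda^{<\lambda}=\lambda$ is not needed. 2) None of these three conditions can be dropped. 3) If the category of models has directed colimits, then every sufficiently large regular $\lambda$ works. 4) A Grothendieck topos which is a $\lambda$-topos for all $\lambda$ is a presheaf topos.
\end{abstract}

\tableofcontents

\section{Introduction}

In the geometric fragment $L^g_{\infty\kappa}$ of infinitary logic, conjunctions and contexts have size $<\kappa$, while disjunctions are unrestricted. A theory in this fragment can be studied through three kinds of categories:
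\begin{itemize}
\item[1)] Its $\kappa$-site $(\cC,E)$: a small category with $<\kappa$-limits, together with a set of families of arrows which record the axioms.
\item[2)] Its category of models $Mod(\cC)$. This is accessible, and all accessible categories are obtained in this way, see \cite{MP,AR}.
\item[3)] Its classifying $\lambda$-toposes $\cE_\lambda$, one for each regular $\lambda\geq\kappa$, obtained by reading the axioms in $L^g_{\infty\lambda}$.
\end{itemize}

For which $\lambda$ is $\cE_\lambda$ a presheaf topos? Esp\'indola and Kanalas \cite[Theorem 5.5]{EK} prove that it is one if $\kappa\vartriangleleft\lambda=\lambda^{<\lambda}$ and $|\cC|,|E|<\lambda$. Under GCH there are arbitrarily large such $\lambda$, so every theory is eventually of presheaf type. They ask whether this conclusion follows from ZFC \cite[Remark 5.7]{EK}. They also ask whether a topos which is a $\lambda$-topos for every $\lambda$ has to be a presheaf topos \cite[Question 3.5]{EK}.

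Both answers are positive. In ZFC, $\cE_\lambda$ is a presheaf topos as soon as $\kappa\vartriangleleft\lambda$, $|E|<\lambda$ and the Hom-sets of $\cC$ have size $<\lambda$ (Theorem \ref{main}). This range is exact: apart from a degenerate case, in which all sites in question are preorders, the conclusion holds for all $\kappa$-sites of size $<\lambda$ if and only if $\kappa\vartriangleleft\lambda$ (Theorem \ref{exact}). In particular ``eventually'' cannot mean ``for all large regular $\lambda$'' in general. It does have that meaning when $Mod(\cC)$ has directed colimits (Corollary \ref{segment}). As for the second question, a $\mu^{++}$-topos with a generating full subcategory of size $\leq\mu$ is a presheaf topos (Theorem \ref{question}), and $\mu^{++}$ cannot be lowered to $\mu^+$ (Example \ref{monoid}).

The presheaf theorem originates in \cite{Esp1,Esp2}. There, as in \cite{EK}, it is deduced from a completeness theorem, which is where cardinal arithmetic enters; in \cite{Esp1,Esp2} the arithmetic is then removed from applications by forcing. We use no completeness theorem. Instead we run the cotree construction of \cite[Section 5]{EK} in the manner of the small object argument, so that it stops before $\lambda$ and its leaves are already models. The closest argument we know is the ``presheaf collapse'' of Di Liberti and Rogers \cite[Corollary 3.4.8]{DR}, which produces generating tiny objects from the hypotheses of their completeness theorem and a condition on limits of long chains. Section 5 is a topos-theoretic counterpart of the theorem of Beke and Rosick\'y \cite{BR} on the accessibility ranks of categories with directed colimits. The localic case of the second question is \cite[Proposition 3.4]{EK}.

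The paper is arranged as follows. Section 2 recalls the definitions and reduces the problem to covering small structures by small models. Section 3 constructs such covers, and Section 4 gives the counterexamples outside the range. Section 5 treats directed colimits, and Section 6 the second question.

\section{Covers by models}

In this section we define $\cE_\lambda$ for arbitrary regular $\lambda\geq\kappa$ and give a criterion for it to be a presheaf topos. The notation is that of \cite{EK}.

The letters $\kappa,\lambda,\rho,\theta$ denote infinite regular cardinals. We write $\kappa\vartriangleleft\lambda$ if $\kappa<\lambda$ and, whenever $|X|<\lambda$, the poset $\mathcal P_\kappa(X)$ of subsets of size $<\kappa$ has a cofinal subset of size $<\lambda$. We write $|\cC|$ for the number of arrows of $\cC$, and say that $\cC$ has \emph{local size} $<\lambda$ if its Hom-sets have size $<\lambda$. ``$\kappa$-lex'' refers to having, or preserving, $<\kappa$-limits.

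\begin{definition}\label{topos}
Consider a diagram in a Grothendieck topos, indexed by the opposite of a rooted tree, such that
\begin{itemize}
\item every branch has length $<\lambda$,
\item every initial segment of a branch which has limit length is followed by exactly one vertex, and this carries the limit of the segment,
\item at every vertex other than a leaf, the arrows from the next level form an epimorphic family.
\end{itemize}
The topos is a \emph{$\lambda$-topos} if in every such \emph{cotree} the arrows from the leaves to the root form an epimorphic family. We write $Fun^*_\lambda$ for categories of $\lambda$-lex cocontinuous functors. A \emph{$\lambda$-point} is such a functor to $\Set$.
\end{definition}

\begin{remark}\label{rules}
We will describe cotrees by \emph{rules} for building a cochain $X_0\leftarrow X_1\leftarrow\cdots$. At stage $\alpha$ the rule, which may look at all earlier choices, either stops or offers an epimorphic family on $X_\alpha$. Any member of this family may be chosen as $X_{\alpha+1}\to X_\alpha$. At limit stages we take the limit. If no run has length $\lambda$, then in a $\lambda$-topos the arrows $X_\alpha\to X_0$ coming from the stopped runs form an epimorphic family. (A run which is offered the empty family has reached an initial object, and can be discarded.)
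\end{remark}

\begin{definition}
A \emph{$\kappa$-site} $(\cC,E)$ is a small $\kappa$-lex category with a set $E$ of families $(u_i\to x)_i$, containing the identity of $1$. A \emph{model} in a topos $\cF$ is a $\kappa$-lex functor $\cC\to\cF$ which makes the $E$-families epimorphic. Models form a category $Mod_{\cF}(\cC,E,\kappa)$, written $Mod(\cC)$ when $\cF=\Set$. Its $\lambda$-presentable objects form $Mod(\cC)_\lambda$, and the models of pointwise size $<\lambda$ form $Mod(\cC)_{<\lambda}$.
\end{definition}

We use the following results, which are Proposition 3.11, Theorem 3.15, Lemma 5.2 and Proposition 4.3 of \cite{EK}. None of them involves cardinal arithmetic.

\begin{theorem}\label{cited}
Let $(\cD,E)$ be a $\lambda$-site and let $\langle E\rangle_\lambda$ be the closure of $E$ under pullbacks and composition of cotrees with branches of length $<\lambda$. Put $\cE=Sh(\cD,\langle E\rangle_\lambda)$ and let $ay:\cD\to\cE$ be the sheafified Yoneda embedding.
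\begin{enumerate}
\item $\cE$ is a $\lambda$-topos and $ay$ is a model.
\item For every $\lambda$-topos $\cF$, restriction along $ay$ is an equivalence $Fun^*_\lambda(\cE,\cF)\simeq Mod_{\cF}(\cD,E,\lambda)$.
\item For every $g:ay(x)\to ay(x')$ there is a covering family $(f_i:u_i\to x)_i$ such that each $g\circ ay(f_i)$ is the $ay$-image of an arrow of $\cD$.
\item For every complete category $\cF$, restriction along the Yoneda embedding is an equivalence between continuous functors $\Lex_\lambda(\cD,\Set)^{op}\to\cF$ and $\lambda$-lex functors $\cD\to\cF$.
\end{enumerate}
\end{theorem}

Fix a $\kappa$-site $(\cC,E)$ and $\lambda\geq\kappa$. Put $\cL=\Lex_\kappa(\cC,\Set)$ and $h_x=\cC(x,-)$, and let $\cL_\lambda$ be the essentially small category of $\lambda$-presentable objects of $\cL$. We recall some facts from \cite[Chapter 1]{AR}. The category $\cL$ is locally $\kappa$-presentable, $\cL_\kappa$ consists of the representables, and $x\mapsto h_x$ turns $<\kappa$-limits into colimits. In $\cL$, $\kappa$-filtered colimits are pointwise, so models are closed under them. The subcategory $\cL_\lambda$ is closed under retracts and $<\lambda$-colimits. Each of its objects is a retract of a colimit of representables indexed by a graph with $<\lambda$ vertices and edges. Finally, $N\mapsto\cL(-,N)$ is an equivalence $\cL\simeq\Lex_\lambda(\cL_\lambda^{op},\Set)$.

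\begin{definition}
Let $\varphi:\cC\to\cL_\lambda^{op}$ send $x$ to $h_x$. The \emph{classifying $\lambda$-topos} of $(\cC,E)$ is
\[\cE_\lambda=Sh(\cL_\lambda^{op},\langle\varphi[E]\rangle_\lambda).\]
We write $G:\cL_\lambda^{op}\to\cE_\lambda$ for $ay$. A family $(A\to A_i)_i$ in $\cL_\lambda$ is a \emph{cover} of $A$ if $(GA_i\to GA)_i$ is epimorphic.
\end{definition}

By Theorem \ref{cited}(4), applied to $\cC$ and to $\cL_\lambda^{op}$, restriction along $\varphi$ identifies $\lambda$-lex functors on $\cL_\lambda^{op}$ with $\kappa$-lex functors on $\cC$, for any complete codomain. Hence restriction along the generic model $G\varphi$ is an equivalence
\begin{equation}\label{up}
Fun^*_\lambda(\cE_\lambda,\cF)\simeq Mod_{\cF}(\cC,E,\kappa)
\end{equation}
for every $\lambda$-topos $\cF$. This determines $\cE_\lambda$, so it agrees with the topos considered in \cite{EK}.

\begin{lemma}\label{covers}
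\begin{enumerate}
\item If $(u_i\to x)_i\in E$, then every pushout of $(h_x\to h_{u_i})_i$ in $\cL_\lambda$ is a cover.
\item Remark \ref{rules} applies to continuous chains in $\cL_\lambda$, with covers in place of epimorphic families.
\item For every $U\to GA$ there is an epimorphic family $(GA_i\to U)_i$ such that each composite $GA_i\to GA$ is induced by a map $A\to A_i$.
\item For every model $N$ there is a $\lambda$-point $N^*$ with $N^*G\cong\cL(-,N)$. In particular, any map $A\to N$ factors through a member of any given cover of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims hold because $G$ turns $<\lambda$-colimits into limits. For the third, cover $U$ by objects in the image of $G$ and apply Theorem \ref{cited}(3). For the last, apply Theorem \ref{cited}(2) to $\cL(-,N)$, and note that $N^*$ preserves epimorphic families.
\end{proof}

Call an object $W$ of a topos \emph{irreducible} if every epimorphic family on $W$ contains a split epimorphism. Then $W$ is not initial, and any arrow $W\to X$ factors through a member of any epimorphic family on $X$. A Grothendieck topos is a presheaf topos iff its irreducible objects generate it. Indeed, representable presheaves are irreducible, and the converse follows from the comparison lemma \cite[C2.2.3]{Joh}, since the topology induced on a generating set of irreducible objects is trivial.

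\begin{lemma}\label{canonical}
If $\cE_\lambda$ is a presheaf topos, then $Mod(\cC)$ is $\lambda$-accessible, and there is an equivalence $\cE_\lambda\simeq\Set^{Mod(\cC)_\lambda}$ which takes $G\varphi$ to the evaluation functor $ev:\cC\to\Set^{Mod(\cC)_\lambda}$.
\end{lemma}

\begin{proof}
Write $\cE_\lambda\simeq\Set^{\cB}$ with $\cB$ Cauchy complete. The $\lambda$-points of $\Set^{\cB}$ correspond to the $\lambda$-flat presheaves on $\cB$. These form a $\lambda$-accessible category whose $\lambda$-presentable objects are the representables \cite[Chapters 1 and 2]{MP}, and the point corresponding to $b\in\cB$ is evaluation at $b$. By \eqref{up}, the functor $b\mapsto(G\varphi(-))(b)$ is therefore an equivalence $\cB\simeq Mod(\cC)_\lambda$.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that every $A\in\cL_\lambda$ has a cover $(A\to M_i)_i$ in which all $M_i$ are models. Then $\cE_\lambda$ is a presheaf topos, and $Mod(\cC)_\lambda=Mod(\cC)\cap\cL_\lambda$.
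\end{proposition}

\begin{proof}
Let $M\in\cL_\lambda$ be a model. By Lemma \ref{covers}(3), any epimorphic family on $GM$ is refined by the image of a cover $(M\to A_i)_i$. By Lemma \ref{covers}(4), $1_M$ factors through some $M\to A_i$, so $GA_i\to GM$ is a split epimorphism. Thus $GM$ is irreducible. By assumption these objects generate $\cE_\lambda$.

Models in $\cL_\lambda$ are $\lambda$-presentable in $Mod(\cC)$, since the latter is closed under $\lambda$-filtered colimits in $\cL$. Conversely, a model $N$ is the colimit of the $\lambda$-filtered diagram $\cL_\lambda/N$, in which the models are cofinal by the assumption and Lemma \ref{covers}(4). So if $N\in Mod(\cC)_\lambda$, it is a retract of an object of $\cL_\lambda$.
\end{proof}

\section{Eventually: few tasks $\Rightarrow$ presheaf type}

We now construct the covers required by Proposition \ref{criterion}. The only thing to be counted is the number of instances of the axioms in a single $\lambda$-presentable structure.

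\begin{definition}
A \emph{task} of $A\in\cL$ is a pair consisting of a family $(u_i\to x)_i\in E$ and an element $a\in A(x)$. A map $f:A\to B$ \emph{solves} it if $f_x(a)$ lies in the image of some $B(u_i)\to B(x)$. Thus $A$ is a model iff $1_A$ solves all tasks of $A$.
\end{definition}

\begin{lemma}\label{onestep}
If $A\in\cL_\lambda$ has $<\lambda$ tasks, then $A$ has a cover each member of which solves all of them.
\end{lemma}

\begin{proof}
List the tasks in order type $\gamma<\lambda$ and use the following rule, starting from $B_0=A$. At stage $\xi<\gamma$, let the $\xi^{\text{th}}$ task consist of $(u_i\to x)_i$ and $a$. Offer the pushout of $(h_x\to h_{u_i})_i$ along
\[h_x\xrightarrow{a}A\to B_\xi .\]
Stop at stage $\gamma$. Whichever member is chosen, $A\to B_{\xi+1}$ solves the $\xi^{\text{th}}$ task, and therefore so does $A\to B_\gamma$. By Lemma \ref{covers}(1) and (2), the maps $A\to B_\gamma$ form a cover.
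\end{proof}

\begin{proposition}\label{tasks}
Suppose that $\kappa<\lambda$ and that every object of $\cL_\lambda$ has $<\lambda$ tasks. Then every object of $\cL_\lambda$ has a cover by models. In particular $\cE_\lambda$ is a presheaf topos.
\end{proposition}

\begin{proof}
Start from $A_0\in\cL_\lambda$. At stage $\alpha<\kappa$ offer the cover of $A_\alpha$ given by Lemma \ref{onestep}, and stop at stage $\kappa$. As $\kappa<\lambda$, all runs stay in $\cL_\lambda$ and the resulting maps $A_0\to A_\kappa$ form a cover.

The colimit $A_\kappa=\colim_{\alpha<\kappa}A_\alpha$ is $\kappa$-filtered, hence pointwise. So each task of $A_\kappa$ is the image of a task of some $A_\alpha$, which is solved by $A_\alpha\to A_{\alpha+1}$. Thus $A_\kappa$ is a model.
\end{proof}

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item $\kappa\vartriangleleft\lambda$,
\item $(\cC,E)$ is a $\kappa$-site, $|E|<\lambda$, and $\cC$ has local size $<\lambda$.
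\end{itemize}
Then the functor $\cE_\lambda\to\Set^{Mod(\cC)_\lambda}$ which classifies $ev$ is an equivalence. If $|\cC|<\lambda$, then moreover $Mod(\cC)_\lambda=Mod(\cC)_{<\lambda}$.
\end{theorem}

\begin{proof}
We first check, as in \cite[Proposition 4.5]{EK}, that every $A\in\cL_\lambda$ has pointwise size $<\lambda$. This property passes to retracts, so let $A$ be a colimit of representables over a graph of size $<\lambda$. The subgraphs of size $<\kappa$ form a $\kappa$-directed poset, and the colimit over each of them is representable. As $\kappa\vartriangleleft\lambda$, this poset has a cofinal subset of size $<\lambda$. So $A$ is a pointwise colimit of $<\lambda$ representables, and $|A(x)|<\lambda$ by the bound on the local size.

Since $|E|<\lambda$ and $\lambda$ is regular, $A$ has $<\lambda$ tasks. Proposition \ref{tasks} and Lemma \ref{canonical} give the equivalence.

If $|\cC|<\lambda$ and $A\in\cL$ has pointwise size $<\lambda$, then the category of elements of $A$ has size $<\lambda$, so $A\in\cL_\lambda$. The last claim now follows from Proposition \ref{criterion}.
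\end{proof}

\begin{corollary}\label{zfc}
For every $\kappa$-site there are arbitrarily large $\lambda$ such that $\cE_\lambda$ is a presheaf topos. One can take $\lambda=(2^\mu)^+$ for any $\mu\geq\kappa+|\cC|+|E|$. If $\kappa=\aleph_0$, one can take any uncountable regular $\lambda>|\cC|+|E|$.
\end{corollary}

\begin{proof}
We have $(2^\mu)^{<\kappa}=2^\mu$, so $\kappa\vartriangleleft(2^\mu)^+$. Also $\aleph_0\vartriangleleft\lambda$ for every uncountable regular $\lambda$.
\end{proof}

\begin{remark}
For instance, the classifying $\aleph_1$-topos of a countable $\aleph_0$-site is the category of functors from countable models to sets, whether or not CH holds. Theorems 5.8 and 5.9 of \cite{EK} use $\lambda^{<\lambda}=\lambda$ only through the presheaf theorem, so they too hold without it.
\end{remark}

\section{The sharp inequality is necessary}

This section shows that the hypotheses of Theorem \ref{main} cannot be relaxed. All the counterexamples are theories which say only that certain relations are decidable.

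Let $\Sigma$ be a signature with at most one sort, consisting of constants and of relation symbols of arity $<\kappa$. A \emph{structure} interprets the constants, and interprets each relation symbol $R$ by two relations $R^+,R^-$ of the same arity. Structures and homomorphisms form a locally $\kappa$-presentable category $\cL$. Its $\lambda$-presentable objects are the structures presented by $<\lambda$ generators and $<\lambda$ atomic formulas \cite[Chapter 5]{AR}.

Let $\cC_\Sigma$ be a skeleton of $\cL_\kappa^{op}$, so that $\cL\simeq\Lex_\kappa(\cC_\Sigma,\Set)$. Let $E_\Sigma$ consist of the identity of $1$ and, for each $R$, of the two-element family and the empty family which express
\[\top\vdash R^+(\vec x)\vee R^-(\vec x),\qquad R^+(\vec x)\wedge R^-(\vec x)\vdash\bot .\]
A tuple is \emph{undecided} for $R$ if it lies in neither $R^+$ nor $R^-$. A structure is \emph{consistent} if $R^+\cap R^-=\emptyset$ for all $R$. Assigning signs to the undecided tuples of a consistent structure, in any way, gives a model.

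\begin{lemma}\label{obstruction}
Let $A_0\in\cL_\lambda$ be consistent. Suppose that for every $f:A_0\to A$ with $A\in\cL_\lambda$ consistent, there are a symbol $R$ and a tuple $t$ of $A_0$ such that $f(t)$ is undecided for $R$. Then the classifying $\lambda$-topos of $(\cC_\Sigma,E_\Sigma)$ is not a presheaf topos.
\end{lemma}

\begin{proof}
Suppose it is. As $A_0$ maps to a model, $GA_0$ is not initial, so there is an arrow $w:W\to GA_0$ with $W$ irreducible. By Lemma \ref{covers}(3) there is $f:A_0\to A$ such that $Gf$ factors through $w$ and $GA$ is not initial. Then $A$ is consistent, since otherwise the empty family would cover it. Choose $R$ and $t$ for this $f$.

Let $A_0^{+}$ and $A_0^-$ be obtained from $A_0$ by adding $t$ to $R^+$ and to $R^-$ respectively. These two structures cover $A_0$. So for one of the signs, say $+$, the arrow $w$ factors through $GA_0^+\to GA_0$, and hence so does $Gf$.

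Extend $A$ to a model $N$ with $f(t)\in R^-$. Applying $N^*$ to the factorization of $Gf$, we see that $A_0\to A\to N$ factors through $A_0^+$. So in $N$ we also have $f(t)\in R^+$, a contradiction.
\end{proof}

\begin{proposition}\label{decidable}
Let $\Sigma_\kappa$ have one sort, no constants, and one relation symbol $R_\nu$ of arity $\nu$ for each cardinal $\nu<\kappa$. For $\lambda>\kappa$ TFAE:
\begin{enumerate}
\item the classifying $\lambda$-topos of $(\cC_{\Sigma_\kappa},E_{\Sigma_\kappa})$ is a presheaf topos,
\item $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here a structure is $\lambda$-presentable iff it has $<\lambda$ elements and its relations contain $<\lambda$ tuples in total. If (2) holds, such a structure has $<\lambda$ tasks, and Proposition \ref{tasks} gives (1).

Suppose that $\mu^{<\kappa}\geq\lambda$ for some $\mu<\lambda$. As $\lambda>\kappa$ is regular, $\mu^\nu\geq\lambda$ for some $\nu<\kappa$. Let $A_0$ be the set $\mu$, with $R_2^+$ the diagonal, $R_2^-$ its complement, and all other relations empty. Any map $f$ from $A_0$ to a consistent $A\in\cL_\lambda$ is injective. So there are at least $\lambda$ distinct tuples $f(t)$ of length $\nu$, and fewer than $\lambda$ of them are decided for $R_\nu$. Lemma \ref{obstruction} applies.
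\end{proof}

\begin{theorem}\label{exact}
For $\kappa<\lambda$ TFAE:
\begin{enumerate}
\item the classifying $\lambda$-topos of every $\kappa$-site with $|\cC|,|E|<\lambda$ is a presheaf topos,
\item $\kappa\vartriangleleft\lambda$ or $\lambda\leq2^{<\kappa}$.
\end{enumerate}
If $\lambda\leq 2^{<\kappa}$, then every $\kappa$-lex category with $|\cC|<\lambda$ is a preorder.
\end{theorem}

\begin{proof}
If $\kappa\vartriangleleft\lambda$, then (1) follows from Theorem \ref{main}.

If $\lambda\leq2^{<\kappa}$, then $\lambda\leq2^\nu$ for some $\nu<\kappa$, by regularity. Two distinct arrows $c\to x$ would give $\lambda$ arrows $c\to x^\nu$, so $\cC$ is a preorder. Then every object is subterminal, and the values of a lex functor have at most one element. So each object of $\cL$ has at most $|E|$ tasks, and Proposition \ref{tasks} gives (1).

Suppose that (2) fails. Since $\kappa\vartriangleleft\lambda$ fails, we have $\mu^{<\kappa}\geq\lambda$ for some $\mu<\lambda$. The site of Proposition \ref{decidable} satisfies $|E_{\Sigma_\kappa}|\leq\kappa<\lambda$ and $|\cC_{\Sigma_\kappa}|\leq\kappa^{<\kappa}=2^{<\kappa}<\lambda$, so it refutes (1).
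\end{proof}

\begin{corollary}
If $\kappa$ is uncountable, there is a $\kappa$-site for which $\cE_\lambda$ fails to be a presheaf topos for arbitrarily large regular $\lambda$.
\end{corollary}

\begin{proof}
In Proposition \ref{decidable} take $\lambda=\mu^+$ with $\mu>\kappa$ of cofinality $\omega$. Then $\mu^{\aleph_0}\geq\lambda$ by K\"onig's theorem.
\end{proof}

\begin{example}
Neither of the two size bounds in Theorem \ref{main} can be relaxed to $\leq\lambda$. In both cases we apply Lemma \ref{obstruction} with $A_0$ the initial structure.

Let $\Sigma$ have no sort and $\lambda$ nullary relation symbols. Then $\cC_\Sigma$ is a poset and $|E_\Sigma|=\lambda$. Every $A\in\cL_\lambda$ leaves some symbol undecided.

Let $\Sigma$ have one sort, $\lambda$ constants and one unary relation symbol. Then $E_\Sigma$ is finite, and $\cC_\Sigma$ has local size $\leq\lambda^{<\kappa}$, which is $\lambda$ if for instance $\kappa=\aleph_0$. Every $A\in\cL_\lambda$ has a constant which does not occur in its presentation, and this constant is undecided.
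\end{example}

\begin{remark}
The failure in Proposition \ref{decidable} is not a failure of accessibility. Homomorphisms between models reflect the relations, so for $\lambda\geq\kappa$ every model with $<\lambda$ elements is $\lambda$-presentable in $Mod(\cC_{\Sigma_\kappa})$. Each model is the $\lambda$-directed union of such submodels. So $Mod(\cC_{\Sigma_\kappa})$ is $\lambda$-accessible for all $\lambda\geq\kappa$.

Under GCH, with $\kappa=\aleph_1$ and $\lambda=\aleph_{\omega+1}$, the category $\cL_\lambda$ has local size $\leq\lambda$, so $\cE_\lambda$ also has enough $\lambda$-points \cite[Theorem 5.4]{EK}. Still it is not a presheaf topos. In \cite[Theorem 2.1]{Esp2} the presheaf theorem is stated with $\lambda$-accessibility in place of $\kappa\vartriangleleft\lambda$. The proof there uses that $\lambda$-presentable models are $<\lambda$-colimits of representables, and the example shows that this has to be counted among the hypotheses.
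\end{remark}

\section{With directed colimits every large $\lambda$ works}

The models in the last section have no colimits of $\omega$-chains in general. We now show that, for large $\lambda$, the arity $\kappa$ in the condition $\kappa\vartriangleleft\lambda$ can be replaced by any $\rho$ such that $Mod(\cC)$ has $\rho$-directed colimits. These colimits need not be pointwise. In place of chains we use well-founded directed posets with small initial segments, as in the fat small object argument of \cite{MRV}.

\begin{lemma}\label{poset}
Let $\rho\vartriangleleft\lambda$ and let $P_0$ be a set of size $<\lambda$. There is a well-founded $\rho$-directed poset $P\supseteq P_0$ of size $<\lambda$ in which every element has $<\rho$ elements below it.
\end{lemma}

\begin{proof}
Order $P_0$ discretely. Given $P_\xi$, choose a cofinal subset of $\mathcal P_\rho(P_\xi)$ of size $<\lambda$. For each $Z$ in it add a new element, lying above exactly the downward closure of $Z$, and call the result $P_{\xi+1}$. Take unions at limits and put $P=P_\rho$.

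The two size bounds hold by induction, since $\rho<\lambda$ are regular. The stage at which an element appears is strictly monotone, so $P$ is well-founded. A subset of size $<\rho$ lies in some $P_\xi$ and is bounded in $P_{\xi+1}$.
\end{proof}

\begin{theorem}\label{directed}
Suppose that
\begin{itemize}
\item $(\cC,E)$ is a $\kappa$-site, $\kappa\leq\theta<\lambda$, and $\cE_\theta$ is a presheaf topos,
\item $Mod(\cC)$ has $\rho$-directed colimits,
\item $\rho\vartriangleleft\lambda$, and either $\rho=\theta$ or $\rho\vartriangleleft\theta$.
\end{itemize}
Then $\cE_\lambda$ is a presheaf topos.
\end{theorem}

\begin{proof}
We begin by changing the site. By Lemma \ref{canonical}, $\cE_\theta\simeq\Set^{\cB}$ with $\cB=Mod(\cC)_\theta$. Let $\cD\subseteq\Set^{\cB}$ be a small full subcategory which contains the functors $\hat b=\cB(b,-)$ and is closed under $<\theta$-limits. Let $E'$ consist of the epimorphic families in $\cD$. Then $Sh(\cD,\langle E'\rangle_\theta)\simeq\Set^{\cB}$ by \cite[Remark 3.13]{EK}. So, naturally in the $\lambda$-topos $\cF$,
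\[Mod_{\cF}(\cC,E,\kappa)\simeq Fun^*_\theta(\Set^{\cB},\cF)\simeq Mod_{\cF}(\cD,E',\theta).\]
By \eqref{up} the two sites have the same classifying $\lambda$-topos. From now on we work with the $\theta$-site $(\cD,E')$, so $\cL=\Lex_\theta(\cD,\Set)$. An object $b\in\cB$ corresponds to evaluation at $b$, which is $h_{\hat b}$, and we regard $\cB$ as a full subcategory of $\cL_\theta$ in this way. The new site has two useful properties.

\smallskip
i) \emph{Every object of $\cL_\theta$ has a cover by objects of $\cB$.} Such an object is $h_x$ for some $x\in\cD$, and the arrows $\hat b\to x$ form an $E'$-family.

\smallskip
ii) \emph{The colimit in $\cL$ of a $\rho$-directed diagram $(b_q)_{q\in Q}$ in $\cB$ is a model.} If $\rho=\theta$, this holds because the colimit is pointwise. So let $\rho\vartriangleleft\theta$, and suppose first that $|Q|<\theta$. The colimit $b$ of the diagram in the category of models is $\theta$-presentable there, so it is also a colimit in $\cB$. Hence $\hat b=\lim\hat b_q$ in $\cD$, and so $h_{\hat b}=\colim h_{\hat b_q}$ in $\cL$. For general $Q$, every subset of size $<\theta$ lies in a $\rho$-directed subset of size $<\theta$ \cite[Theorem 2.11]{AR}. So the colimit is a $\theta$-directed colimit of objects of $\cB$, and thus a model.

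\smallskip
We now verify the hypothesis of Proposition \ref{criterion}. A cover by models restricts to any retract, because $G$ takes split monomorphisms to split epimorphisms. So let $A$ be a colimit of representables over a graph $\cI$ of size $<\lambda$. Apply Lemma \ref{poset} to the set $P_0$ of vertices and edges of $\cI$. For $p\in P$ let $A_p$ be the colimit over the subgraph spanned by the members of $P_0$ which are $\leq p$. Then $A_p\in\cL_\theta$ and $A=\colim_{p\in P}A_p$.

A \emph{partial solution} on a downward closed $Q\subseteq P$ is a diagram $(B_q)_{q\in Q}$ in $\cB$ together with natural maps $A_q\to B_q$. To it we assign the pushout
\[A^Q=A\sqcup_{\colim_Q A_q}\colim_Q B_q\in\cL_\lambda ,\]
all colimits being taken in $\cL$. Let $p$ be minimal in $P\setminus Q$ and put
\[L=A_p\sqcup_{\colim_{q<p}A_q}\colim_{q<p}B_q .\]
Then $L\in\cL_\theta$, since $p$ has $<\rho$ elements below it, and there is a canonical map $L\to A^Q$. To extend the partial solution to $Q\cup\{p\}$ is the same as to give a map $L\to B_p$ with $B_p\in\cB$. Comparing universal properties, we get
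\[A^{Q\cup\{p\}}=A^Q\sqcup_L B_p .\]
If $L\to B_p$ ranges over a cover given by i), the maps $A^Q\to A^{Q\cup\{p\}}$ therefore form a cover. Moreover $Q\mapsto A^Q$ takes unions of chains of partial solutions to colimits.

Extend the order of $P$ to a well-ordering; its type is $<\lambda$. Starting from $A^\emptyset=A$, use the rule which adds the elements of $P$ in this order, offering the above cover at each step. The stopped runs give a cover of $A$ by objects of the form $A^P=\colim_P B_p$. These are models by ii).
\end{proof}

\begin{corollary}\label{segment}
If $Mod(\cC)$ has directed colimits, then those $\lambda\geq\kappa$ for which $\cE_\lambda$ is a presheaf topos form a non-empty final segment of the regular cardinals.
\end{corollary}

\begin{proof}
There is such a cardinal by Corollary \ref{zfc}. Now apply Theorem \ref{directed} with $\rho=\aleph_0$.
\end{proof}

\begin{remark}
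The corollary applies to every $\aleph_0$-site, and to every site whose models form an abstract elementary class. For an arbitrary site, the case $\rho=\theta$ of Theorem \ref{directed} shows that being of presheaf type passes from $\theta$ to any $\lambda\vartriangleright\theta$, with no assumption on the size of the site. We do not claim to describe, for each individual site, which of the remaining cardinals work.
\end{remark}

\section{A $\lambda$-topos with few generators is a presheaf topos}

So far the topos has changed with $\lambda$. In this section we keep it fixed and answer \cite[Question 3.5]{EK}. Again we build a cotree whose leaves factor through irreducible objects, but now the reason that the branches end is that a long cochain in a small category produces an idempotent.

Call an arrow $Y\to X$ of a topos \emph{liftable} if it factors through a member of every epimorphic family on $X$. Liftable arrows are closed under composition with arbitrary arrows on either side, since epimorphic families are stable under pullback. An object is irreducible iff its identity is liftable.

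\begin{lemma}\label{liftable}
Let $\cE$ be a $\lambda$-topos with a generating full subcategory $\cG$ such that $|\cG|<\lambda$. For every object $X$, the liftable arrows $d\to X$ with $d\in\cG$ form an epimorphic family.
\end{lemma}

\begin{proof}
As $\cG$ generates, we may assume that $X\in\cG$. For each non-liftable $f:d\to X$ with $d\in\cG$, choose an epimorphic family $\mathcal U_f$ on $X$ such that $f$ factors through none of its members. There are $<\lambda$ of these families. The rule which pulls them back one after the other gives an epimorphic family refining all of them. Refine this further to an epimorphic family with domains in $\cG$. Each of its arrows factors through a member of every $\mathcal U_f$, so it differs from every $f$, and is liftable.
\end{proof}

\begin{theorem}\label{question}
Let $\mu$ be an infinite cardinal and let $\cE$ be a Grothendieck topos with a generating full subcategory $\cG$ such that $|\cG|\leq\mu$. TFAE:
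\begin{enumerate}
\item $\cE$ is a presheaf topos,
\item $\cE$ is a $\lambda$-topos for every $\lambda$,
\item $\cE$ is a $\mu^{++}$-topos.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is \cite[Example 3.3]{EK}, and $(2)\Rightarrow(3)$ is trivial. Assume (3) and put $\lambda=\mu^{++}$. Starting from any object $X_0$, use the following rule. Stop at stage $\alpha$ if $X_\alpha\to X_0$ factors through an irreducible object, and otherwise offer the family on $X_\alpha$ given by Lemma \ref{liftable}. If no run has length $\lambda$, then $X_0$ is covered by irreducible objects, and (1) follows.

Suppose that $(X_\alpha)_{\alpha<\lambda}$ is a run. Put $c_\alpha=X_{\alpha+1}\in\cG$ and write $p_{\beta\alpha}:c_\beta\to c_\alpha$ for the transition maps. For $\alpha<\beta$ the arrow $p_{\beta\alpha}$ factors through $X_{\alpha+2}\to X_{\alpha+1}$, so it is liftable. Consider the pointwise colimit
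\[M=\colim_{\alpha<\lambda}\cG(c_\alpha,-):\cG\to\Set .\]
Any $\mu^+$ elements of $M$ would come from a single stage, and each stage has at most $\mu$ elements in total. So $M$ has at most $\mu$ elements.

Hence there is $\alpha$ such that $\cG(c_\alpha,-)\to M$ is surjective. As $|\cG|\leq\mu<\lambda$, there is $\beta>\alpha$ such that, with $p=p_{\beta\alpha}$, any two arrows $u,v:c_\alpha\to c$ having the same class in $M(c)$ satisfy $up=vp$. By surjectivity choose $s:c_\alpha\to c_\beta$ with $[s]=[1_{c_\beta}]$ in $M(c_\beta)$. Then $[ps]=[p]=[1_{c_\alpha}]$ in $M(c_\alpha)$, and therefore
\[psp=p .\]
So $e=ps$ is a liftable idempotent on $c_\alpha$. Split it in $\cE$ as $c_\alpha\xrightarrow{r}W\xrightarrow{i}c_\alpha$. Then $1_W=rei$ is liftable, so $W$ is irreducible, and $p=ep$ factors through $W$. But then the rule stops at or before stage $\beta+1$, a contradiction.
\end{proof}

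The bound $\mu^{++}$ is optimal in general, and in particular for countable $\cG$. The next example uses a transfinite form of the observation that cones over chains give dependent choice in atomic toposes; see \cite[Section 3]{Kih}, where that observation is credited to Mejak.

\begin{example}\label{monoid}
Let $\mu=\mu^{<\mu}$ be infinite, for instance $\mu=\aleph_0$. We construct a $\mu^+$-topos which has a generator with at most $\mu$ endomorphisms and is not a presheaf topos.

Fix a bijection $\pi:\mu\times\mu\to\mu$. Given a chain $(p_{\xi\eta})_{\eta\leq\xi<\delta}$ of injections $\mu\to\mu$ with $\delta\leq\mu$, put
\[t_\xi(x)=\pi\big(\eta,\,p_{\xi\eta}^{-1}(x)\big),\qquad\text{where $\eta\leq\xi$ is least with } x\in p_{\xi\eta}[\mu].\]
Each $t_\xi$ is injective and depends only on the $<\mu$ maps $p_{\xi\eta}$, and $t_\zeta p_{\zeta\xi}=t_\xi$ for $\xi\leq\zeta$. As $\mu^{<\mu}=\mu$, closing under operations of arity $<\mu$ gives a monoid $S$ of injections $\mu\to\mu$, with $|S|\leq\mu$ and containing a non-surjective map, such that:
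\begin{itemize}
\item[i)] for $f,g\in S$ there are $u,v\in S$ with $uf=vg$ and $u[\mu]\cap v[\mu]=uf[\mu]$ (form the pushout of sets);
\item[ii)] if $f,g\in S$ and $g[\mu]\subseteq f[\mu]$, then $f^{-1}g\in S$;
\item[iii)] for every chain in $S$ of length $\leq\mu$, the maps $t_\xi$ lie in $S$.
\end{itemize}
By iii), passing to a cofinal subchain, every chain in $S$ of length $<\mu^+$ has a cocone in $S$.

By i) the one-object category $S^{op}$ carries the atomic topology; let $\cE$ be its topos of sheaves. By i) with $g=f$, and by ii), every $f\in S$ is an equalizer in $S$. So the topology is subcanonical, and the representable sheaf $Y$ is a generator with endomorphism monoid $S^{op}$. An irreducible object would be a retract of $Y$, hence isomorphic to $Y$, as $S$ has no idempotent other than the identity. But a non-surjective member of $S$ gives an epimorphism $Y\to Y$ which does not split. So $\cE$ is non-degenerate and has no irreducible objects, and it is not a presheaf topos.

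It remains to see that $\cE$ is a $\mu^+$-topos. Sheaves are certain left $S$-sets, and their limits are computed in $\Set$. A family $(X_i\to X)_i$ is epimorphic iff for each $x\in X$ some $sx$, with $s\in S$, lies in the image of some $X_i$. Take a cotree as in Definition \ref{topos}, with $\lambda=\mu^+$, and an element $x_0$ of its root. We choose recursively a branch $(X_\alpha)$, elements $x_\alpha\in X_\alpha$ and a chain $(p_{\beta\alpha})$ in $S$ such that $X_\beta\to X_\alpha$ sends $x_\beta$ to $p_{\beta\alpha}x_\alpha$. Successor steps are provided by the description of epimorphic families. At a limit $\delta<\mu^+$ choose a cocone $(p_{\delta\alpha})_{\alpha<\delta}$ in $S$ and put
\[x_\delta=(p_{\delta\alpha}x_\alpha)_{\alpha<\delta}\in\lim_{\alpha<\delta}X_\alpha .\]
We reach a leaf at some stage $\alpha<\mu^+$, and $p_{\alpha0}x_0$ lies in its image. So the leaves form an epimorphic family.
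\end{example}

\begin{remark}
For uncountable $\mu$ the best bound can depend on set theory. Recall that a \emph{special $\mu^+$-Aronszajn tree} is a tree of height $\mu^+$, with levels of size $\leq\mu$, which is a union of $\mu$ antichains. If there is no such tree, then $\mu^{++}$ can be replaced by $\mu^+$ in Theorem \ref{question}.

Indeed, with $\lambda=\mu^+$ the only step of the proof which needs a new argument is the bound on the size of $M$. If this bound fails, there are $c\in\cG$, increasing ordinals $\alpha_\xi$ and arrows $u_\xi:c_{\alpha_\xi}\to c$, for $\xi<\mu^+$, with distinct classes in $M(c)$. Let $T_\xi$ be the set of injective sequences of the form
\[(u_\eta\, p_{\alpha_\xi\alpha_\eta}\,g)_{\eta\leq\xi},\]
where $g$ is an arrow of $\cG$ with codomain $c_{\alpha_\xi}$. Then $|T_\xi|\leq\mu$, and $T_\xi\neq\emptyset$ since we may take $g=1$. Ordered by end-extension, these sets are the levels of a tree. The sequences with a given last entry form an antichain, so the tree is special.

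Assuming the consistency of a Mahlo cardinal, it is consistent that there is no special $\aleph_2$-Aronszajn tree \cite{Mit}. Under CH, on the other hand, Example \ref{monoid} applies to $\mu=\aleph_1$. So, under the same consistency assumption, ZFC does not decide whether every $\aleph_2$-topos with a generating full subcategory of size $\leq\aleph_1$ is a presheaf topos.
\end{remark}

\end{document}
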